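\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, times}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OR}{\operatorname{OR}}
\newcommand{\ED}{\operatorname{ED}}
\newcommand{\odeg}{\widetilde{\operatorname{odeg}}}
\newcommand{\adeg}{\widetilde{\operatorname{deg}}}
\newcommand{\acz}{AC$^0$}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}

\title{Hardness Amplification for Approximate Degree\\ Without Dual Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the hardness amplification theorem of Bun and Thaler: if no polynomial of degree $d$ is a one-sided approximation to $f$ with error $1/2$, then no polynomial of degree $d$ approximates the OR of $t$ disjoint copies of $f$ with error $1-2^{-t}$. Earlier proofs build a dual polynomial for the composed function. Ours starts from an approximating polynomial and averages out one block of variables at a time. Its only tool is the minimax theorem for a finite matrix.

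The same induction yields Bun and Thaler's amplification theorem for approximate weight, with the loss of $2^{5t}$ reduced to $2^{t-1}$. It also shows that the degree bound holds under the promise that at most one copy of $f$ is true.
\end{abstract}

\section{Introduction}

The $\eps$-approximate degree $\adeg_\eps(f)$ of a function $f:\bits^m\to\bits$ is the least degree of a real polynomial that is within $\eps$ of $f$ at every input. Lower bounds for $\eps$ exponentially close to $1$ are especially useful, because they imply bounds on discrepancy, threshold weight, and small-bias communication.

Bun and Thaler \cite{BT} found a general way to obtain such bounds. They showed that placing an OR gate above $t$ copies of $f$ converts a one-sided lower bound for error $1/2$ into a lower bound for error $1-2^{-t}$. Their proof, like the later versions that we know of, works in the dual of the linear program for polynomial approximation. It takes a dual solution for $f$, assembles from it a dual solution for the composed function, and verifies the constraints.

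In this paper we prove the theorem directly, by turning an approximation to the composed function into an approximation to $f$. The argument is an induction on $t$ with two cases, each of which takes an average.

\section{Overview of Results and Techniques}

\subsection{Hardness Amplification}

We identify $-1$ with true and $1$ with false. A polynomial $p$ is a \emph{one-sided $\eps$-approximation} to $f$ if $|p(x)-1|\le\eps$ on the false inputs of $f$ and $p(x)\le -1+\eps$ on the true inputs. The least degree of such a polynomial is denoted $\odeg_\eps(f)$. Every $\eps$-approximation is a one-sided $\eps$-approximation, so $\adeg_\eps(f)\ge\odeg_\eps(f)$.

Throughout, $t\ge1$ is an integer and $F_t=\OR_t(f,\dots,f)$ is the OR of $t$ copies of $f$ on disjoint blocks of variables.

\begin{theorem}\label{thm:main}
Let $f:\bits^m\to\bits$ and $0<\delta<1$. If $\odeg_{1-\delta}(f)>d$, then $\odeg_{1-\delta^t}(F_t)>d$, and hence $\adeg_{1-\delta^t}(F_t)>d$.
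\end{theorem}

\noindent\textbf{Remark:} The case $\delta=1/2$ is \cite[Theorem 1]{BT}, including the one-sided conclusion that Bun and Thaler record after their proof. What is new here is the proof.

\paragraph{Prior Work.}
The proof in \cite{BT} uses the method of combining dual polynomials due to Sherstov \cite{She13} and Lee \cite{Lee}. Refinements and expositions of this approach appear in \cite{BKT,survey}. Dual polynomials can also be viewed as pairs of distributions that low-degree polynomials cannot tell apart \cite{BIVW}, and Huang and Viola \cite{HV} reproved several known lower bounds in that language. See \cite[Appendix A]{CKMPS} for one-sided amplification in terms of distributions. The recent composition theorem of Pednekar and Podder \cite{PP} concerns constant error, and it too starts from a dual polynomial.

The shortest earlier proof of Theorem \ref{thm:main} that we know is the dual proof written in terms of distributions. For $\delta=1/2$ it has four steps.
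\begin{enumerate}
\item Dualize the linear program for one-sided approximation. This gives a function $\psi$ that is orthogonal to low-degree polynomials, correlates with $f$, and obeys a sign constraint.
\item Split $\psi$ into two distributions $\mu_+$ and $\mu_-$. Show that $\mu_+$ is supported on false inputs, while $\mu_-$ gives them mass below $1/2$.
\item Show that $\mu_+^{\otimes t}$ and $\mu_-^{\otimes t}$ give the same expectation to every polynomial of degree at most $d$.
\item Estimate the expectation of $F_t$ under each product, and convert the gap into a degree bound.
\end{enumerate}

\paragraph{Proof Idea.}
After a shift and a scaling, an approximation to $F_t$ becomes a polynomial $q$ that lies in $[\delta^t,1]$ on false inputs and is at most $0$ on true inputs. Arrange its values on the false inputs in a matrix, with rows indexed by the first block and columns by the remaining blocks. Either some average of the columns is at least $\delta$ everywhere, or some average of the rows is at most $\delta$ everywhere. In the first case, that average is the desired polynomial for $f$. In the second case, dividing the average by $\delta$ gives a polynomial of the same kind for $F_{t-1}$.

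\paragraph{Comparison to Prior Work.}
Our proof needs no dual characterization of approximate degree, no orthogonality, no product distributions, and no probability estimate. Convexity still enters, but only through the statement about matrices in the previous paragraph. This statement is the minimax theorem, and we include its few lines of proof. The only property of polynomials that we use is that restrictions and linear combinations do not raise the degree.

The ingredients have precedents. Averaging a polynomial to simplify it goes back to the symmetrization of Minsky and Papert \cite{MP}. The work closest in spirit is that of Sherstov \cite{She13}, who uses convex duality to extract rational approximations to $f$ and $g$ from a sign-representation of $f\wedge g$. In query complexity, Suruga \cite{Sur} proves a one-sided direct-sum theorem for OR by filling all but one block with false inputs and applying a minimax theorem. We have not found the present argument in the literature.

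\subsection{Further Consequences of the Proof}

The \emph{weight} of a multilinear polynomial is the $L_1$ norm of its coefficient vector, and the \emph{non-constant weight} omits the constant term. Following \cite{BT}, let $W^*_\eps(f,d)$ be the least non-constant weight of a one-sided $\eps$-approximation to $f$ of degree at most $d$, or $\infty$ if there is none.

\begin{theorem}\label{thm:weight}
For every $f:\bits^m\to\bits$, $d\ge0$, and $0<\delta<1$,
\[W^*_{1-\delta^t}(F_t,d)\ \ge\ \delta^{t-1}\,W^*_{1-\delta}(f,d).\]
\end{theorem}

Take $\delta=1/2$ and note that $W^*_{1/2}(f,d)\ge W^*_{3/4}(f,d)$. It follows that if $W^*_{3/4}(f,d)>w$, then every degree-$d$ approximation to $F_t$ with error $1-2^{-t}$ has weight greater than $2^{1-t}w$. Bun and Thaler obtain the bound $2^{-5t}w$ by a separate dual construction \cite[Theorem 9]{BT}.

The product $\mu_-^{\otimes t}$ in the dual proof puts its mass on inputs with many true blocks. Our proof never looks at such inputs, and for the inputs that it does look at, the rate $\delta^t$ is exact.

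\begin{theorem}\label{thm:promise}
Let $f:\bits^m\to\bits$ and $0<\delta<1$. Then $\odeg_{1-\delta}(f)\le d$ if and only if some polynomial, of degree at most $d$ in each block separately, is a one-sided $(1-\delta^t)$-approximation to $F_t$ on the inputs with at most one true block.
\end{theorem}

\subsection{Lower Bounds for \acz}

For completeness, we also derive the main application in \cite{BT}. The step from Theorem \ref{thm:main} to this corollary is theirs.

\begin{corollary}\label{cor:acz}
There is a constant $C$ such that for all $d\ge2$ and $n\ge Cd^{3/2}\log d$, some depth-three circuit $F:\bits^n\to\bits$ of polynomial size has $\adeg_\eps(F)>d$ for $\eps=1-\exp\left(-\Omega\left(n/(d^{3/2}\log d)\right)\right)$.
\end{corollary}

\subsection{Paper Roadmap}

Section \ref{sec:prelims} states and proves the minimax theorem. Section \ref{sec:main} proves Theorem \ref{thm:main}. The remaining sections are not needed for that proof: Section \ref{sec:further} proves Theorems \ref{thm:weight} and \ref{thm:promise}, and Section \ref{sec:acz} proves Corollary \ref{cor:acz}.

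\section{Preliminaries}\label{sec:prelims}

We use von Neumann's minimax theorem \cite{vN} in the following form. The proof is the standard nearest-point argument.

\begin{fact}\label{fact:minimax}
Let $X$ and $Y$ be nonempty finite sets, let $M:X\times Y\to\R$, and let $\delta\in\R$. At least one of the following holds.
\begin{enumerate}[(a)]
\item There is a distribution $\lambda$ on $Y$ such that $\E_{y\sim\lambda}[M(x,y)]\ge\delta$ for all $x\in X$.
\item There is a distribution $\mu$ on $X$ such that $\E_{x\sim\mu}[M(x,y)]\le\delta$ for all $y\in Y$.
\end{enumerate}
\end{fact}

\begin{proof}
Subtracting $\delta$ from $M$, assume that $\delta=0$. Choose $v$ in the convex hull of the columns $M(\cdot,y)$ to minimize $\sum_x\min(v_x,0)^2$, and let $u_x=\max(-v_x,0)$. If $u=0$, then (a) holds. Otherwise, consider any column $c$. Moving $v$ toward $c$ cannot decrease the sum, so the derivative $-2\langle u,c-v\rangle$ in that direction is nonnegative. Thus $\langle u,c\rangle\le\langle u,v\rangle\le0$, and (b) holds with $\mu=u/\|u\|_1$.
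\end{proof}

\section{Hardness Amplification for Approximate Degree}\label{sec:main}

\begin{restated}{\ref{thm:main}}
Let $f:\bits^m\to\bits$ and $0<\delta<1$. If $\odeg_{1-\delta}(f)>d$, then $\odeg_{1-\delta^t}(F_t)>d$, and hence $\adeg_{1-\delta^t}(F_t)>d$.
\end{restated}

\begin{proof}
Call a polynomial $q$ a \emph{$\gamma$-separator} for a Boolean function if
\[\gamma\le q\le 1\ \text{ on its false inputs},\qquad q\le0\ \text{ on its true inputs}.\]
This says exactly that $2q-\gamma$ is a one-sided $(1-\gamma)$-approximation to the function. So it suffices to prove the following, which we do by induction on $t$.
\begin{center}
\emph{If $F_t$ has a $\delta^t$-separator $q$ of degree at most $d$, then $f$ has a $\delta$-separator of degree at most $d$.}
\end{center}

Let $X$ be the set of false inputs of $f$. If $X$ is empty, the zero polynomial is a $\delta$-separator for $f$, and if $t=1$ there is nothing to prove. Otherwise write the input of $F_t$ as $(x,y)$, where $x$ is the first block, and let $Y=X^{t-1}$ be the set of false inputs of $F_{t-1}$. Then
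\[\delta^t\le q(x,y)\le1\ \text{ on }X\times Y,\qquad q(x,y)\le0\ \text{ elsewhere}.\]
Apply Fact \ref{fact:minimax} to the values of $q$ on $X\times Y$.

\medskip\noindent\textbf{Case (a).} The polynomial $r(x)=\E_{y\sim\lambda}[q(x,y)]$ has degree at most $d$. It lies in $[\delta,1]$ on $X$ and is at most $0$ outside $X$. So it is a $\delta$-separator for $f$.

\medskip\noindent\textbf{Case (b).} The polynomial $r(y)=\delta^{-1}\,\E_{x\sim\mu}[q(x,y)]$ has degree at most $d$. It lies in $[\delta^{t-1},1]$ on $Y$ and is at most $0$ outside $Y$. So it is a $\delta^{t-1}$-separator for $F_{t-1}$, and the induction hypothesis applies.
\end{proof}

\section{Further Consequences of the Proof}\label{sec:further}

\subsection{Hardness Amplification for Approximate Weight}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Let $p$ be a one-sided $(1-\delta^t)$-approximation to $F_t$ of degree at most $d$ and non-constant weight $w$. Run the induction of Section \ref{sec:main} on the separator $q=(p+\delta^t)/2$, which has non-constant weight $w/2$.

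Fixing variables to $\pm1$ does not increase non-constant weight, and neither does averaging. Hence Case (a) does not increase it, and Case (b), which occurs at most $t-1$ times, multiplies it by at most $1/\delta$. We end with a $\delta$-separator $r$ for $f$ of degree at most $d$ and non-constant weight at most $\delta^{1-t}w/2$. The polynomial $2r-\delta$ then shows that $W^*_{1-\delta}(f,d)\le\delta^{1-t}w$.
\end{proof}

\subsection{Inputs With at Most One True Block}

\begin{proof}[Proof of Theorem \ref{thm:promise}]
In terms of separators, the second condition asks for a polynomial $q$ of degree at most $d$ in each block that lies in $[\delta^t,1]$ when no block is true and is at most $0$ when exactly one block is true.

If $r$ is a $\delta$-separator for $f$ of degree at most $d$, then $q=r(x_1)\cdots r(x_t)$ is such a polynomial. Conversely, the induction of Section \ref{sec:main} applies to any such $q$. Both cases average over blocks that are false, which does not change the number of true blocks or raise the degree in any remaining block. So Case (a) gives a $\delta$-separator for $f$ of degree at most $d$, and Case (b) gives a polynomial with the stated properties for $t-1$ blocks. For $t=1$, these properties say that $q$ is a $\delta$-separator for $f$ of degree at most $d$.
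\end{proof}

\section{Lower Bounds for \acz}\label{sec:acz}

Let $N\ge2$ be a power of two and let $m=N\log_2N$. The element distinctness function $\ED_N:\bits^m\to\bits$ reads its input as $N$ strings $z_1,\dots,z_N$ of length $\log_2N$, and is true when they are all different. It is the AND of the clauses $(z_i\ne a)\vee(z_j\ne a)$ over all $i<j$ and all strings $a$, so it has a CNF with $O(N^3)$ clauses. We use the theorem of Aaronson and Shi \cite{AS}, as extended to this range size by Ambainis \cite{Amb}: there is a constant $c>0$ such that $\adeg_{1/3}(\ED_N)\ge cN^{2/3}$.

\begin{proof}[Proof of Corollary \ref{cor:acz}]
We first check, by the symmetrization argument of \cite[Section 5]{BT}, that $\odeg_{1/3}(\ED_N)\ge cN^{2/3}$. Take a one-sided $1/3$-approximation to $\ED_N$ and average it over all orderings of $z_1,\dots,z_N$. The result $p$ is still a one-sided $1/3$-approximation, and its degree is no larger. The true inputs are reorderings of one another, so $p$ has the same value $v\le-2/3$ on all of them. If $v\ge-1$, then $p$ is an ordinary $1/3$-approximation. If $v<-1$, then $1+2(p-1)/(1-v)$ is one, since it equals $-1$ on true inputs and is at least as close to $1$ as $p$ is on false inputs. Either way, $\deg p\ge cN^{2/3}$.

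Now let $N\ge2$ be the least power of two with $cN^{2/3}>d$. Then $m\le Cd^{3/2}\log d\le n$ for a suitable constant $C$. Put $t=\lfloor n/m\rfloor\ge n/(2m)$, and let $F$ be $\OR_t(\ED_N,\dots,\ED_N)$, padded to $n$ variables. This is a depth-three circuit of polynomial size. Theorem \ref{thm:main} with $\delta=2/3$ gives $\adeg_{1-(2/3)^t}(F)>d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~Aaronson and Y.~Shi. Quantum lower bounds for the collision and the element distinctness problems. \emph{J. ACM}, 51(4):595--605, 2004.

\bibitem{Amb} A.~Ambainis. Polynomial degree and lower bounds in quantum complexity: Collision and element distinctness with small range. \emph{Theory of Computing}, 1:37--46, 2005.

\bibitem{BIVW} A.~Bogdanov, Y.~Ishai, E.~Viola, and C.~Williamson. Bounded indistinguishability and the complexity of recovering secrets. In \emph{CRYPTO}, 2016.

\bibitem{BKT} M.~Bun, R.~Kothari, and J.~Thaler. The polynomial method strikes back: Tight quantum query bounds via dual polynomials. arXiv:1710.09079, 2017.

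\bibitem{BT} M.~Bun and J.~Thaler. Hardness amplification and the approximate degree of constant-depth circuits. arXiv:1311.1616, 2013. Theorem and section numbers refer to the arXiv version.

\bibitem{survey} M.~Bun and J.~Thaler. Approximate degree in classical and quantum computing. \emph{Foundations and Trends in Theoretical Computer Science}, 15(3--4):229--423, 2022.

\bibitem{CKMPS} S.~Chakraborty, C.~Kayal, R.~Mittal, M.~Paraashar, and N.~Saurabh. Approximate degree composition for recursive functions. arXiv:2407.08385, 2024.

\bibitem{HV} X.~Huang and E.~Viola. Approximate degree-weight and indistinguishability. ECCC TR19-085, 2019.

\bibitem{Lee} T.~Lee. A note on the sign degree of formulas. arXiv:0909.4607, 2009.

\bibitem{MP} M.~Minsky and S.~Papert. \emph{Perceptrons}. MIT Press, 1969.

\bibitem{vN} J.~von Neumann. Zur Theorie der Gesellschaftsspiele. \emph{Mathematische Annalen}, 100:295--320, 1928.

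\bibitem{PP} S.~Pednekar and S.~Podder. A general composition theorem for approximate degree. arXiv:2609.30139, 2026.

\bibitem{She13} A.~A.~Sherstov. The intersection of two halfspaces has high threshold degree. \emph{SIAM J. Comput.}, 42(6):2329--2374, 2013. arXiv:0910.1862.

\bibitem{Sur} D.~Suruga. Zero-error expectation equals amortized query complexity. arXiv:2608.04152, 2026.

\end{thebibliography}

\end{document}
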